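\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{remark}{Remark}
\newcommand{\G}{\mathbf G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\Ex}{\mathbb E}

\title{On the chromatic number of random $H$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a strictly $2$-balanced, edge-critical graph with $\chi(H)=r+1\ge3$, such as a clique or an odd cycle. For every fixed $k\ge r$ we find the sharp threshold for $k$-colorability of a uniformly random $H$-free graph with $n$ vertices and $m\gg n^{2-1/m_2(H)}$ edges. As $m$ decreases, the chromatic number is $r$, then $r+1$, then $2r$, and then unbounded. For $k>r$ these thresholds were known only when $H$ is a triangle.

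For $H=K_{r+1}$ with $r\ge3$ we also look inside the thresholds. The step from $r+1$ to $r+2$ colors is governed by an $r$-partite random $2$-SAT formula, and we determine the width of its scaling window. Every value from $r+1$ to $2r$ is then taken within a range of $m$ of relative width $O(1/\log n)$. For the step from $2r$ to $2r+1$ colors we compute the limiting probability throughout the window.
\end{abstract}

\maketitle

\section{Introduction}

A basic way to understand a family of graphs is to choose a random member with $m$ edges and watch its typical properties change with $m$. For the family of all graphs this is the evolution of Erd\H os and R\'enyi \cite{ER}. Given a property, one asks first for the order of magnitude of $m$ at which it appears. One then asks whether it has a \emph{sharp threshold}, so that a factor $1\pm\eps$ in $m$ decides it with high probability (whp). The finest question concerns the width of the \emph{scaling window}, where its probability stays away from $0$ and $1$.

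Pr\"omel, Steger, and Taraz \cite{PST} proposed asking the same questions under a global constraint. The most studied constraint is the exclusion of a fixed subgraph $H$. Let $\cF=\cF_{n,m}(H)$ be the set of $H$-free graphs on $[n]$ with $m$ edges, and let $\G$ be uniform in $\cF$. Throughout, $\chi(H)=r+1\ge3$, and $H$ has two further properties. It is \emph{edge-critical}: deleting some edge lowers its chromatic number. It is \emph{strictly $2$-balanced}: among subgraphs $F$ with at least three vertices, $(e_F-1)/(v_F-2)$ attains its maximum $m_2=m_2(H)$ only at $F=H$.

Put $a=1-1/m_2\in(0,1)$. Following Hoshen and Samotij \cite{HS}, define $\pi_H>0$ so that adding an edge to the complete $r$-partite graph with parts of size $s$ creates $(\pi_H+o(1))s^{v_H-2}$ copies of $H$. Set
\[
m(\theta)=\frac{r-1}{2r}\Big(\frac{\theta\, r^{v_H-2}}{\pi_H}\Big)^{1/(e_H-1)}n^{2-1/m_2}(\log n)^{1/(e_H-1)} .
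\]
For $K_{r+1}$ we have $a=r/(r+2)$ and $\pi_H=1$.

We always work in the \emph{ordered regime} $m\gg n^{2-1/m_2}$. There $\G$ can whp be made $r$-partite by deleting $o(m)$ edges \cite{Lu,BMS}. The point at which no deletion is needed was studied by Osthus, Pr\"omel, and Taraz, by Balogh, Morris, Samotij, and Warnke, and by Engelberg, Samotij, and Warnke.

\begin{theorem}[\cite{OPT,BMSW,ESW}]\label{thm:known}
There are constants $C_1,C_2>0$ depending on $H$ such that whp $\chi(\G)>r$ if $m\le C_1m(1+a)$, and whp $\chi(\G)\le r$ if $m\ge C_2m(1+a)$. For odd cycles and cliques, any $C_1<1<C_2$ will do.
\end{theorem}

This leaves open what the chromatic number is below the threshold. Pr\"omel and Taraz \cite{PT} asked this for triangles. That case was taken up by Jenssen, Perkins, and Potukuchi, and then by Mizgerd, Perkins, and Wang.

\begin{theorem}[\cite{JPP,MPW}]
Let $H=K_3$ and $m\ge(\frac{13}{14}+\eps)m(1/2)$. Then $3$-colorability has a sharp threshold at $m(1)$, with a window of width $\Theta(n^{4/3}(\log n)^{-1/3})$. Also $4$-colorability has a sharp threshold at $m(1/2)$, with a window of width $\Theta(n^{3/2}(\log n)^{-1/2})$. Below the latter threshold $\chi(\G)$ is unbounded.
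\end{theorem}

To our knowledge, no threshold for $k$-colorability with $k>r$ was known in the ordered regime for any other $H$, including $K_4$ and $C_5$. Our main result finds all of them.

\begin{theorem}\label{thm:main}
Fix $\eps>0$. The following hold whp.
\begin{itemize}
\item If $m\ge(1+\eps)m(1+a)$, then $\chi(\G)\le r$.
\item If $(1+\eps)m(2a)\le m\le(1-\eps)m(1+a)$, then $\chi(\G)=r+1$.
\item If $(1+\eps)m(a)\le m\le(1-\eps)m(2a)$, then $\chi(\G)=2r$.
\item If $n^{2-1/m_2}\ll m\le(1-\eps)m(a)$, then $\chi(\G)$ exceeds any fixed constant.
\end{itemize}
\end{theorem}

So the $r-1$ thresholds for $k=r+1,\dots,2r-1$ coincide, which cannot be seen when $r=2$. For cliques we can separate them. Define
\begin{equation}\label{eq:param}
\begin{gathered}
p=\frac{2r}{r-1}\cdot\frac m{n^2},\qquad \mu=\pi_H\Big(\frac nr\Big)^{v_H-2}p^{e_H-1},\qquad q=pe^{-\mu},\\
c=(r-1)\Big(\frac nr\Big)^2pq,\qquad d=\frac{nq}r .
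\end{gathered}
\end{equation}
Here $p$ is the density of edges across a balanced $r$-partition, and $\mu$ is the expected number of copies of $H$ that one edge inside a part would complete. Such an edge is called a \emph{defect edge}. The density of defect edges turns out to be $q$, so their average degree is $d$. Note that $m=m(\theta)$ means $\mu=\theta\log n$. When $\mu=\Theta(\log n)$, both $\log c$ and $\log d$ have derivative $-\Theta((\log n)/m)$ in $m$.

\begin{theorem}\label{thm:window}
Let $H=K_{r+1}$ with $r\ge3$, and suppose $c=1+\omega p^{1/3}=1+o(1)$. Then whp $\chi(\G)\in\{r+1,r+2\}$, and the following hold.
\begin{itemize}
\item If $\omega\to-\infty$, then $\chi(\G)=r+1$ whp.
\item If $\omega$ is bounded, then both values have probability bounded away from $0$.
\item If $\omega\to+\infty$, then $\chi(\G)=r+2$ whp.
\end{itemize}
Hence the scaling window has width $\Theta(mp^{1/3}/\log n)$.
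\end{theorem}

For instance, the window for $4$-colorability of a random $K_4$-free graph has width $\Theta(n^{22/15}(\log n)^{-11/15})$.

\begin{theorem}\label{thm:cascade}
Let $H=K_{r+1}$ with $r\ge3$. If $c$ tends to a positive constant $c_0$, then whp $\chi(\G)=r+1$ if $c_0<1$, $\chi(\G)=r+2$ if $1<c_0<2$, and $\chi(\G)=2r$ if $c_0>100r^3$. For every $j$ with $r+1\le j\le 2r$ there is a sequence $m=m(n)$ with $c=\Theta(1)$ along which $\chi(\G)=j$ whp.
\end{theorem}

\begin{theorem}\label{thm:2r}
Let $H=K_{r+1}$ with $r\ge3$, and suppose $d\to d_0\in(0,1)$. Then whp $\chi(\G)\in\{2r,2r+1\}$, and
\[
\Pr[\chi(\G)=2r]\to\Big(\frac{1-d_0}{1+d_0}\Big)^{r/4}e^{rd_0/2}.
\]
Hence the scaling window has width $\Theta(m/\log n)$.
\end{theorem}

We do not locate the individual steps between $r+2$ and $2r$ more precisely than $c=\Theta(1)$, and we determine scaling windows only for cliques.

\subsection{$(r+1)$- to $(r+2)$-colorability}
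The idea behind our proofs comes from Mizgerd, Perkins, and Wang \cite{MPW}. Give each part its own color and keep one spare color, green. Each isolated defect edge must choose a green end, so it is a Boolean variable. An edge joining two defect edges forbids one pair of choices, so it is a clause. The parameter $c$ is the branching factor of this $2$-SAT formula. When $c$ is large, no spare color can do much work in two parts at once, and this forces the jump to $2r$.

For triangles, the law of the formula is read off from \cite{JPP}, where the crossing edges form a hard-core model on a graph. In general they avoid a non-uniform hypergraph, and we need a new structure theorem. We prove one (Theorem \ref{thm:structure}) by estimating how the number of graphs changes when a single defect edge is added. For cliques the relative error is $O(p^{3/8}\log n)$, which is small enough to resolve a window of relative width $p^{1/3}$ in $c$.

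\subsection{$2r$- to $(2r+1)$-colorability}
If the defect edges form a bipartite graph, then $2r$ colors suffice. For the converse we use a second idea from \cite{MPW}: a vertex that borrows a color from another part forces many other vertices to do so. In \cite{MPW} this spreads along $5$-cycles. For $r\ge3$ it spreads along triangles, and the borrowing vertices would form a small set with too many edges.

\subsection{Multipartite $2$-SAT}
Take $r$ groups of $N$ variables. Let $F(N,\rho)$ contain each clause on two variables from different groups independently with probability $\rho$.

\begin{theorem}\label{thm:sat}
Let $r\ge3$ and $2(r-1)N\rho=1+\omega N^{-1/3}$. The probability that $F(N,\rho)$ is satisfiable tends to $1$ if $\omega\to-\infty$, tends to $0$ if $\omega\to+\infty$, and is bounded away from $0$ and $1$ if $\omega$ is bounded.
\end{theorem}

Sharper statements are due to Bollob\'as, Borgs, Chayes, Kim, and Wilson \cite{BBCKW} for ordinary $2$-SAT (see also \cite{CGHS}), and to \cite{MPW} for two groups. We do not need their tail estimates, which allows a short direct proof.

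\subsection{Outline of paper}
Section \ref{sec:prelim} collects tools, and Section \ref{sec:structure} describes the structure of $\G$. Theorems \ref{thm:main}, \ref{thm:window}, \ref{thm:cascade}, \ref{thm:2r}, and \ref{thm:sat} are proved in Sections \ref{sec:sharp}, \ref{sec:reduction}, \ref{sec:cascade}, \ref{sec:2r}, and \ref{sec:sat} respectively. Appendix \ref{app} rules out vertices of large defect degree.

\section{Preliminaries for $H$-free graphs}\label{sec:prelim}

\subsection{Parameters}
We identify graphs with their edge sets. In the ordered regime $\mu\to\infty$, and by Theorem \ref{thm:known} we may assume $\mu=O(\log n)$. Thus $n^{-1/m_2}\le p\le n^{-1/m_2+o(1)}$. We use the standard fact that a strictly $2$-balanced graph containing a cycle is $2$-connected.

For $F\subset H$ with at least one edge put $\Psi(F)=n^{v_F-2}p^{e_F-1}$. Let $\kappa>0$ be the least of $a/2$ and the numbers $v_F-2-(e_F-1)/m_2$, over all such $F$ other than $K_2$ and $H$. Then
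\begin{equation}\label{eq:psi}
\Psi(K_2)=1,\qquad\Psi(H)=\Theta(\mu),\qquad\Psi(F)\ge n^\kappa\text{ for all other }F,\qquad np\ge n^{2\kappa}.
\end{equation}
Put $\eta=n^{-3\kappa/4}$. Taking $F$ to be $H$ minus an edge gives $\kappa\le1/m_2$, so $p\le\eta$. For $H=K_{r+1}$ we have $m_2=(r+2)/2$, so $\kappa\ge1/(r+2)$ and $\eta\le p^{3/8}$.

Passing to a subsequence, we may assume that one of two cases holds.
\begin{itemize}
\item In the \emph{sparse case}, $d=O(1)$, and we put $D=\lfloor n^{\kappa/(10v_H)}\rfloor$.
\item In the \emph{dense case}, $d\to\infty$, and we put $D=\lfloor npe^{-\mu/2}\rfloor=\lfloor\sqrt{np\cdot nq}\rfloor$.
\end{itemize}
In both cases
\begin{equation}\label{eq:D}
D\ge n^{\Omega(1)},\qquad nq\,e^{\Omega(\mu)}\le D\ll np/\mu .
\end{equation}

\subsection{Sets avoiding a sparse family}
Let $E$ be a set of size $M$. Let $\cB$ be a family of nonempty subsets of $E$ of size at most $e_H$, with repetitions allowed. A set is \emph{$\cB$-free} if it contains no member of $\cB$, and $i_k(\cB)$ counts the $\cB$-free $k$-sets. Define the \emph{weight} of $\cB$ and the \emph{load} on $A\subset E$ by
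\[
w(\cB)=\sum_{B\in\cB}p^{|B|},\qquad L_\cB(A)=\sum_{B\in\cB:\,B\cap A\neq\emptyset}p^{|B\setminus A|}.
\]
The next lemma combines the Boppana--Spencer proof of Janson's inequality \cite{BS} with an induction in the style of Rosenfeld \cite{Ro}. In it, $p$ may be any positive number.

\begin{lemma}\label{lem:count}
Suppose that $p$, $1/(pM)$, $|k/(pM)-1|$, and $w(\cB)/(pM)$ are all at most $\eps$, where $\eps$ is sufficiently small in terms of $e_H$. Let $R$ be a uniform $\cB$-free $k$-set.
\begin{enumerate}
\item[(a)] For $1\le j\le k$ we have $i_{j-1}(\cB)/i_j(\cB)=(1+O(\eps))j/M\le2p$.
\item[(b)] For all $A$ we have $\Pr[A\subset R]\le(2p)^{|A|}$. If $|A|\le e_H$, then
\[(1-O(\eps+L_\cB(A)))p^{|A|}\le\Pr[A\subset R]\le(1+O(\eps))p^{|A|}.\]
\item[(c)] If $\cA\subset\cB$ and $\ell=\max_{A\in\cA}L_{\cB-A}(A)$, then
\[
e^{-(1+O(\eps))w(\cA)}\le \frac{i_k(\cB)}{i_k(\cB\setminus\cA)}\le e^{-(1-O(\eps+\ell))w(\cA)} .
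\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $i_j=i_j(\cB)$, and assume (a) for indices below $j$. A given set $S$ lies in at most $i_{j-1-|S|}\le(2p)^{|S|}i_{j-1}$ free $(j-1)$-sets. Counting the ways to extend a free $(j-1)$-set by one element gives
\[
Mi_{j-1}\ge j\,i_j\ge\Big(M-j-\sum_{B\in\cB}|B|(2p)^{|B|-1}\Big)i_{j-1}=(1-O(\eps))Mi_{j-1}.
\]
This proves (a).

The free $k$-sets containing $A$ correspond to the free $(k-|A|)$-sets that miss $A$ and contain no $B\setminus A$ with $B\cap A\ne\emptyset$. Their number is at most $i_{k-|A|}$ and at least $(1-2p|A|-2^{e_H}L_\cB(A))i_{k-|A|}$. So (b) follows from (a).

For (c), add the members of $\cA$ one at a time. Adding $A$ multiplies the count by $1-\Pr[A\subset R]$, where $R$ refers to the current family. Now apply (b).
\end{proof}

\subsection{Extensions}
Copies of $H$ that use two edges of a graph of small degree have little weight.

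\begin{lemma}\label{lem:ext}
In the sparse case, let $J\subset K_n$ have maximum degree at most $2D$, and let $f\in J$. Then $\sum_Kp^{|K\setminus J|}\le\eta$, where $K$ runs over the copies of $H$ in $K_n$ with $f\in K$, $|K\cap J|\ge2$, and $K\not\subset J$.
\end{lemma}

\begin{proof}
Fix the isomorphism type of $(K,K\cap J,f)$. View $K\cap J$ as a spanning subgraph of $K$, with components $F_0\ni f,F_1,\dots,F_t$. There are $O(n^tD^{v_H})$ copies of this type, and
\[
n^tp^{|K\setminus J|}=\Psi(H)\Big/\Big(\Psi(F_0)\prod_{i\ge1}n^{v_{F_i}-1}p^{e_{F_i}}\Big).
\]
The factor for $i\ge1$ is $1$ if $F_i$ is a vertex, and is $np\,\Psi(F_i)$ otherwise. As $2\le|K\cap J|<e_H$, the denominator is at least $n^\kappa$ by \eqref{eq:psi}. So the sum is $O(\mu D^{v_H}n^{-\kappa})\le\eta$.
\end{proof}

\subsection{Nearly $r$-partite graphs}
We use two published results.

\begin{theorem}[{\cite[Theorem 1.7]{BMS}}]\label{thm:BMS}
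For every $\delta>0$ there is $C$ such that, if $m\ge Cn^{2-1/m_2}$, then whp $\G$ can be made $r$-partite by deleting at most $\delta m$ edges.
\end{theorem}

\begin{lemma}[{\cite[Lemma 3.6]{BMSW}}]\label{lem:tuples}
For every integer $z$ and $\alpha>0$ there is $\sigma>0$ with the following property. Let $\mathcal M\subset U_1\times\dots\times U_z$ have size at most $\sigma\prod|U_i|$, and let $2\le s\le\min|U_i|$. Then at most $\alpha^s\prod\binom{|U_i|}s$ choices of $s$-sets $W_i\subset U_i$ satisfy $|\mathcal M\cap\prod W_i|>s^z/2$.
\end{lemma}

For a partition $\Pi=\{V_1,\dots,V_r\}$ of $[n]$, let $E$ be the set of \emph{crossing} pairs and let $M=|E|$. The other pairs are \emph{internal}. Call $\Pi$ \emph{$\beta$-balanced} if every part has size $(1\pm\beta)n/r$. In that case $pM=(1+O(\beta))m$.

Let $M_0$ be the largest value of $M$, so that $|\cF|\ge\binom{M_0}m$. We have $2M=(1-1/r)n^2-\sum(|V_i|-n/r)^2$. Hence, if $\beta\gg1/n$ and $\Pi$ is not $\beta$-balanced, then
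\begin{equation}\label{eq:unbal}
\binom Mk\le e^{-\Omega(\beta^2k)}\binom{M_0}k .
\end{equation}

\section{Structural results}\label{sec:structure}

\subsection{The cost of a defect edge}
Fix a $\beta$-balanced partition $\Pi$, where $1/n\le\beta=o(1)$. A \emph{defect graph} is a set $T$ of internal pairs. It is \emph{tame} if it is $H$-free and has maximum degree at most $D$.

For an $H$-free defect graph $T$, let $\cB(T)$ be the family of sets $K\setminus T$, indexed by the copies $K$ of $H$ in $T\cup E$. Every such $K$ meets $T$. Let $\cS(T)$ be the subfamily with $|K\cap T|=1$. For a single internal pair $f$,
\begin{equation}\label{eq:wf}
w(\cS(f))=(1+O(\beta))\mu .
\end{equation}

\begin{lemma}\label{lem:load}
Part (a) holds in both cases, and parts (b) and (c) hold in the sparse case.
\begin{enumerate}
\item[(a)] Let $U$ be a defect graph of maximum degree at most $\Delta$, and let $f\in U$. All but an $O(\Delta/n)$ fraction of $A\in\cS(f)$ satisfy $L_{\cS(U)-A}(A)=O(\eta+\mu\Delta/(np))$.
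\item[(b)] Let $T$ be tame, and let $f\notin T$ be an internal pair with $T+f$ $H$-free. All but an $O(\eta)$ fraction of $A\in\cS(f)$ satisfy $L_{\cB(T+f)-A}(A)=O(\eta)$.
\item[(c)] Let $T$ be tame. Then $w(\cB(T))\le\eta m$. If $A\subset E$, $|A|\le e_H$, and $T\cup A$ is $H$-free, then $L_{\cB(T)}(A)=O(\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $A=K-f$. We discard the $O(\Delta/n)$ fraction of copies for which $V(K)$ spans a second edge of $U$. Let $A'=K'-f'$ be another member of $\cS(U)$, and suppose that $F=A\cap A'$ is nonempty. There are $O(1)$ choices for $F$.

If $f'\subset V(F)$, then $f'=f$ and $F+f$ is a proper subgraph of $K$. These $A'$ contribute $O(\Psi(H)/\Psi(F+f))=O(\eta)$. Otherwise some end of $f'$ lies outside $V(F)$, and it has at most $\Delta$ choices given the other end. These $A'$ contribute
\[
O\big(\Delta n^{v_H-v_F-1}p^{e_H-1-e_F}\big)=O\Big(\frac{\Delta}{np}\cdot\frac{\Psi(H)}{\Psi(F)}\Big)=O\Big(\frac{\mu\Delta}{np}\Big).
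\]

(b) Write $A=K-f$. Discarding an $O(D^{v_H}/n)=O(\eta)$ fraction, we may assume that $f$ is the only pair in $V(K)$ at distance less than $v_H$ in $T+f$. We claim that $K$ is then the only copy of $H$ in $T\cup K$.

Any copy $K'$ in $T\cup K$ has edges both in $A$ and in $T+f$. Since $H$ is $2$-connected, every nontrivial component of $K'\cap(T+f)$ contains two vertices of $K$. These must be the ends of $f$. So there is just one such component $F$, and $K'=F\cup A'$ with $\emptyset\ne A'\subset A$. Counting vertices and edges gives $\Psi(H)=\Psi(F)\Psi(A'+f)$. By \eqref{eq:psi} this forces $F=f$, and so $K'=K$.

Now apply Lemma \ref{lem:ext} to $J=T\cup K$, rooted at each edge of $A$.

(c) By \eqref{eq:wf} and Lemma \ref{lem:ext}, $w(\cB(T))\le|T|(2\mu+\eta)=O(nD\mu)\le\eta m$. The bound on the load is Lemma \ref{lem:ext} with $J=T\cup A$.
\end{proof}

Let $\cR(T)=\cB(T)$ in the sparse case and $\cR(T)=\cS(T)$ in the dense case. For tame $T$ we have $w(\cR(T))=o(m)$, and we set
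\[
Z_\Pi(T)=i_{m-|T|}(\cR(T)).
\]
At most $Z_\Pi(T)$ graphs in $\cF$ have defect graph $T$, with equality in the sparse case.

\begin{lemma}\label{lem:ratio}
In the sparse case, if $f\notin T$ and $T+f$ is tame, then
\[Z_\Pi(T+f)/Z_\Pi(T)=q\,e^{O((\eta+\beta)\mu)}.\]
In the dense case, every tame $T$ satisfies $Z_\Pi(T)\le\binom Mm\big(q\,e^{o(1)+O(\beta\mu)}\big)^{|T|}$.
\end{lemma}

\begin{proof}
In the sparse case Lemma \ref{lem:count} applies with $\eps=O(\eta+\beta)$. Lowering the number of crossing edges by one gives a factor $(1+O(\eps))p$. Adding the members of $\cS(f)$ that obey Lemma \ref{lem:load}(b) gives a factor $e^{-(1+O(\eps))\mu}$. The remaining members of $\cB(T+f)\setminus\cB(T)$ have weight $O(\eta\mu)$, by Lemmas \ref{lem:load}(b) and \ref{lem:ext}. So they give a factor $e^{O(\eta\mu)}$.

In the dense case take $\eps=O(\beta+\eta+\mu e^{-\mu/2})$. Apply Lemma \ref{lem:count}(c) to the family of members of $\cS(T)$ that obey Lemma \ref{lem:load}(a) with $\Delta=D$. This gives $Z_\Pi(T)\le\binom M{m-|T|}e^{-(1-O(\eps))\mu|T|}$. Finally, $\binom M{m-|T|}=\binom Mm((1+o(1))p)^{|T|}$.
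\end{proof}

\subsection{Reduction to tame defect graphs}
The following is proved in Appendix \ref{app}. The estimate is uniform in $\Pi$ and $T'$.

\begin{proposition}\label{prop:degree}
Let $\delta=o(1)$ and let $\Pi$ be $\delta$-balanced. Consider the graphs in $\cF$ for which $\Pi$ is a maximum $r$-cut and whose defect graph has at most $\delta m$ edges but is not tame. One can assign to each a tame subgraph $T'$ of its defect graph so that every $T'$ is assigned to $o(Z_\Pi(T'))$ graphs.
\end{proposition}

\begin{corollary}\label{cor:balance}
Let $\beta=\eta$ in the sparse case and $\beta=\mu^{-2}$ in the dense case. Whp $\G$ has a $\beta$-balanced maximum $r$-cut with $o(m)$ defect edges.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:BMS}, whp a maximum cut has at most $\delta m$ defect edges, for some $\delta=o(1)$. We have
\[
r^n\sum_{t\le\delta m}\binom{n^2}t\binom{M_0}{m-t}\le r^n\binom{M_0}m\sum_{t\le\delta m}\binom{n^2}t(2p)^t=e^{o(m)}\binom{M_0}m .
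\]
So by \eqref{eq:unbal}, after enlarging $\delta=o(1)$, the cut is whp $\delta$-balanced.

By Proposition \ref{prop:degree}, Lemma \ref{lem:ratio}, and \eqref{eq:D}, a $\delta$-balanced $\Pi$ is such a cut for at most
\[
2\sum_{T\text{ tame}}Z_\Pi(T)\le2\binom Mm\exp\big(n^2qe^{o(\mu)}\big)\le\binom Mme^{nD}
\]
graphs. Since $nD=o(\beta^2m)$, a second use of \eqref{eq:unbal} finishes the proof.
\end{proof}

\subsection{The sparse case}
Let $\cQ$ be the set of pairs $(\Pi,G)$ such that $G\in\cF$, the partition $\Pi$ is $\eta$-balanced, and the defect graph $T$ of $G$ is tame. Choose a uniform element of $\cQ$. Given $\Pi$ and $T$, the set $R$ of crossing edges is a uniform $\cB(T)$-free set of size $m-|T|$. Thus
\begin{equation}\label{eq:upper}
\Pr[A\subset R\mid\Pi,T]\le(2p)^{|A|}\qquad\text{for all }A\subset E .
\end{equation}
Suppose that $w(\cA)=o(m)$, and that each $A\in\cA$ has at most $e_H$ elements, has $T\cup A$ $H$-free, and has $L_{\cA-A}(A)\le\ell$. Then Lemmas \ref{lem:count}(c) and \ref{lem:load}(c) give
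\begin{equation}\label{eq:janson}
\Pr[R\text{ is }\cA\text{-free}\mid\Pi,T]\le e^{-(1-O(\ell)-o(1))w(\cA)} .
\end{equation}
This applies, with $\ell=0$, to any $o(n^2)$ single crossing pairs. Indeed, a crossing pair $f$ is a bridge of $T+f$, so it lies in no copy of $H$ there. Put $\tau=\lceil3(\log n)/p\rceil$.

\begin{lemma}\label{lem:expand}
Given any $\Pi$ and $T$, the following hold whp.
\begin{enumerate}
\item[(a)] Any two $\tau$-sets in different parts are joined by an edge.
\item[(b)] Every vertex has at least $np/\log^2n$ neighbors in each other part.
\item[(c)] Every nonempty set $S$ with $|S|\le r^2(D+1)\tau$ spans fewer than $D^2|S|$ crossing edges.
\item[(d)] $\Pi$ is the only partition into $r$ classes that each induce maximum degree at most $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:janson}, part (a) fails with probability at most $n^{2\tau}e^{-(1-o(1))p\tau^2}=o(1)$. A union bound over the possible neighborhoods shows that (b) fails with probability at most $n^{O(np/\log^2n)}e^{-\Omega(np)}=o(1)$. By \eqref{eq:upper}, part (c) fails with probability at most $\sum_jn^j(2ejp/D^2)^{D^2j}=o(1)$, the sum being over the allowed sizes $j$.

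For (d), let $\{V_j'\}$ be a second such partition. By (a), no $V'_j$ has $(D+1)\tau$ vertices in each of two parts of $\Pi$. So after relabeling, the set $S$ of vertices placed differently has size at most $r^2(D+1)\tau$. A vertex of $S\cap V_j'$ has at least $np/\log^2n$ neighbors in $V_j$, and all but $D$ of them lie in $S$. By (c), $S$ is empty.
\end{proof}

For triangles, a sandwich of the following kind appears in \cite{JPP}.

\begin{theorem}\label{thm:structure}
Suppose that $d=o(1)$, or that $d=O(1)$ and $H$ is not a cycle. Let $(\Pi,G)$ be uniform in $\cQ$. Then $G$ is within total variation distance $o(1)$ of $\G$. Given $\Pi$, there is a coupling under which whp
\[
T^-\subset T\subset T^+,
\]
where $T^\pm$ contains each internal pair independently with probability $q^\pm=(1\pm O(\eta\log n))q$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:expand}(d), there are $(1-o(1))|\cQ|$ graphs that occur in exactly one pair of $\cQ$. In particular $|\cQ|\le(1+o(1))|\cF|$. By Corollary \ref{cor:balance} and Proposition \ref{prop:degree}, only $o(|\cF|+|\cQ|)$ graphs in $\cF$ occur in no pair. This proves the first claim.

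Given $\Pi$, the law of $T$ is proportional to $Z_\Pi(T)=q^{|T|}e^{g(T)}$, which defines $g$. Tame graphs are closed under taking subgraphs. So Lemma \ref{lem:ratio} shows that $g$ is $\eps$-Lipschitz in Hamming distance, with $\eps=O(\eta\log n)$. Extend $g$ to all defect graphs by $g(S)=\min_{T\text{ tame}}(g(T)+\eps|S\triangle T|)$. The extension is still $\eps$-Lipschitz.

Draw $S$ with probability proportional to $q^{|S|}e^{g(S)}$. Each pair is present with probability $(1+O(\eps))q$, whatever the state of the other pairs. Revealing the pairs one at a time therefore couples $T^-\subset S\subset T^+$. The law of $T$ is that of $S$ conditioned on being tame, so it remains to see that $T^+$ is whp tame. Its maximum degree is whp at most $\log n$. Its expected number of copies of $H$ is $O(d^{v_H}q^{e_H-v_H})$. This is $o(1)$, because $e_H>v_H$ unless $H$ is a cycle.
\end{proof}

Whenever Theorem \ref{thm:structure} applies, we identify $\G$ with $G$ and use $\Pi$, $T$, and $R$ freely.

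\section{Sharp thresholds}\label{sec:sharp}

A \emph{$k$-cover} consists of $k$ independent sets of $\G$ whose union meets every defect edge. If there is a $k$-cover, then $\chi(\G)\le r+k$, because what remains of each part is independent.

\begin{lemma}\label{lem:smallc}
If $c=o(1)$, then whp $\chi(\G)\le r+1$.
\end{lemma}

\begin{proof}
Here $d=o(1)$, so $T\subset T^+$ is whp a forest. Let $\sigma=p\sum|V(C)|^2$, the sum being over the nontrivial components $C$ of $T$. The expected number of nontrivial paths in $T^+$ is $O(n^2q)$, and $pn^2q=O(c)$. So whp $\sigma=o(1)$.

Contract each nontrivial component to a vertex, and keep the crossing edges between them. By \eqref{eq:upper}, this multigraph has a cycle with probability at most $\sum_{j\ge2}(2\sigma)^j=o(1)$. So whp we can order the components so that each sends at most one edge to the earlier ones. From each component take a side of its bipartition that misses this edge. The union of these sides is a $1$-cover.
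\end{proof}

\begin{lemma}\label{lem:largec}
If Theorem \ref{thm:structure} applies and $c\ge100r^3$, then whp $\chi(\G)\ge2r$.
\end{lemma}

\begin{proof}
Each $T^-[V_i]$ contains a binomial random graph with $40r^2/p=o(n)$ expected edges, almost all of which are isolated. So whp $T[V_i]$ has a matching with $s=\lceil32r^2/p\rceil$ edges. Fix one, and let $S_i$ be its vertex set. By \eqref{eq:janson}, with probability at least $1-r^22^{4s}e^{-ps^2/(8r^2)}=1-o(1)$, any two subsets of different $S_i$ of size at least $s/(2r)$ are joined by an edge.

Suppose that $\G$ is properly colored with fewer than $2r$ colors. No color appears more than $s$ times in $S_i$, so at least two colors appear $s/(2r)$ times or more. No color does this for two values of $i$. Hence there are at least $2r$ colors, a contradiction.
\end{proof}

\begin{lemma}\label{lem:dense}
If $d\to\infty$ and $k$ is fixed, then whp $\chi(\G)>k$.
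\end{lemma}

\begin{proof}
Put $t=\lfloor qn^2/(2r)\rfloor$, so that $t\gg n$. Let $\Pi$ be $\mu^{-2}$-balanced. A $k$-coloring of $[n]$ gives different colors to the ends of at most $(1-1/k+o(1))n^2/(2r)$ internal pairs. Subgraphs of $k$-colorable graphs are $k$-colorable. So by Corollary \ref{cor:balance}, Proposition \ref{prop:degree}, and Lemma \ref{lem:ratio}, the number of $k$-colorable graphs in $\cF$ is at most
\[
o(|\cF|)+2(rk)^n\binom{M_0}me^{(1-1/k+o(1))t}.
\]
It therefore suffices to show that $|\cF|\ge\binom{M_0}me^{(1-o(1))t}$.

Fix a partition with $M=M_0$, and let $I$ be its set of internal pairs. Apply Lemma \ref{lem:count} to the ground set $I$, with $q$ in place of $p$, and to the family of copies of $H$ in $I$. This family has weight $O(n^{v_H}q^{e_H})=o(t)$. So there are $e^{-o(t)}\binom{|I|}t$ $H$-free defect graphs with $t$ edges, and a uniform one $T$ contains any $j$ given pairs with probability at most $(2q)^j$. Hence
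\[
\Ex\, w(\cB(T)\setminus\cS(T))=O(n^{v_H}q^2p^{e_H-2})=O(t\mu e^{-\mu})=o(t).
\]
Thus at least half of these $T$ have $w(\cB(T))\le(\mu+o(1))t$. For each of them, Lemma \ref{lem:count}(c) with $\eps=O(\eta+\mu e^{-\mu})$ gives
\[
i_{m-t}(\cB(T))\ge\binom{M_0}{m-t}e^{-(\mu+o(1))t}=\binom{M_0}mq^te^{o(t)}.
\]
Since $\binom{|I|}tq^t=e^{(1+o(1))t}$, the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\mu=\theta\log n$, then
\[
n^2q=n^{1+a-\theta+o(1)},\qquad c=n^{2a-\theta+o(1)},\qquad d=n^{a-\theta+o(1)}.
\]
In the first range $n^2q\to0$, so whp $T$ is empty. In the second range $n^2q\to\infty$, so whp $T$ is nonempty. Then Lemma \ref{lem:expand}(d) gives $\chi(\G)>r$, and Lemma \ref{lem:smallc} gives $\chi(\G)\le r+1$. In the third range $d\to0$, so whp $T$ is a forest and $\chi(\G)\le2r$. Lemma \ref{lem:largec} gives equality. The fourth range is covered by Lemma \ref{lem:dense}.
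\end{proof}

\section{Reduction to 2-SAT}\label{sec:reduction}

In Sections \ref{sec:reduction}--\ref{sec:2r} we take $H=K_{r+1}$ with $r\ge3$, and $d=O(1)$. We use two features of this case. First, $np^2=\Psi(K_3)\ge n^\kappa$. Second, a copy of $H$ that meets two parts has at least three crossing edges, so $T\cup A$ is $H$-free whenever $A\subset E$ and $|A|\le2$.

Given a proper coloring, call a color \emph{heavy} in $V_i$ if it appears there at least $\tau$ times. By Lemma \ref{lem:expand}(a), whp no color can be heavy in two parts.

\begin{assumption}\label{ass}
We have $c=\Theta(1)$. We put $N=\frac q2(n/r)^2$, so that $c=2(r-1)Np$.
\end{assumption}

Under this assumption, the expected number of two-edge paths in $T^+$ is $O(1/(np^2))=o(1)$. Also $\eta\log n+N^{-1/2}=o(p^{1/3})$. So whp $T$ is a matching with $(1+o(p^{1/3}))N$ edges in each part. We condition on such a $T$.

\subsection{From colorings to formulas}
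As in \cite{MPW}, regard each edge of $T$ as a variable whose two literals are its ends. Let $\varphi$ have a clause $x\vee y$ for each crossing edge $xy$ inside $V(T)$. An assignment satisfies $\varphi$ exactly when its false literals form a $1$-cover.

\begin{lemma}\label{lem:equiv}
Under Assumption \ref{ass}, whp $\chi(\G)\le r+1$ if and only if $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
A $1$-cover gives an $(r+1)$-coloring, so only one direction needs proof. For distinct $x,y\notin V_i$, apply \eqref{eq:janson} to the disjoint sets $\{xz,yz\}$ with $z\in V_i$. The failure probability is $e^{-\Omega(np^2)}$. So whp any two vertices outside a part have a common neighbor in it.

Take a proper $(r+1)$-coloring. Call a color \emph{private} to $V_i$ if it appears in $V_i$ and nowhere else. Suppose $V_i$ has only one heavy color. Then fewer than $r\tau$ of its vertices have other colors. Since $np/\log^2n>r\tau$, Lemma \ref{lem:expand}(b) shows that the heavy color is private.

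Every part has a heavy color, so at most one part, say $V_1$, has two. In that case the other $r-1$ colors are private to the other parts, so $V_1$ uses only its two heavy colors. If both appeared outside $V_1$, at $x$ and $y$, then a common neighbor of $x$ and $y$ in $V_1$ could not be colored.

So each part has a private color. Each edge of $T$ has exactly one end in the single remaining color, and these ends form a $1$-cover.
\end{proof}

\subsection{Independent clauses}
Let $E_0$ be the set of crossing pairs inside $V(T)$.

\begin{lemma}\label{lem:clauses}
Under Assumption \ref{ass}, there is a coupling under which whp $\Gamma^-\subset R\cap E_0\subset\Gamma^+$. Here $\Gamma^\pm$ contains each pair of $E_0$ independently with probability $p^\pm=(1\pm O(\eta))p$.
\end{lemma}

\begin{proof}
Take independent uniform $\zeta_f\in[0,1]$ for $f\in E_0$, and let $\Gamma^\pm=\{f:\zeta_f\le p^\pm\}$. Reveal $R\cap E_0$ one pair at a time, including $f$ if $\zeta_f$ is at most its conditional probability.

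A $K_4$ in $T\cup\Gamma^+$ that meets $j$ edges of $T$ has $j+2$ crossing edges. So the expected number of these is $O(\sum_{j\le4}N^jp^{j+2})=o(1)$. Thus whp $T\cup\Gamma^+$ is $H$-free and has maximum degree at most $D$. On this event we prove the inclusions by induction.

Suppose that the pairs in $F\subset\Gamma^+$ were found present and those in $F'$ absent. The rest of $R$ is a uniform $\cB'$-free subset of $E\setminus(F\cup F')$ of the appropriate size, where
\[\cB'=(B\setminus F:B\in\cB(T),\ B\cap F'=\emptyset).\]
Lemma \ref{lem:ext} with $J=T\cup F$ gives $w(\cB')\le|T|(2\mu+\eta)$. As $|E_0|=O(p^{-2})=O(n)$, Lemma \ref{lem:count} applies with $\eps=O(\eta)$.

Let $f$ be the next pair. If $T\cup F+f$ is $H$-free, then $L_{\cB'}(\{f\})\le\eta$ by Lemma \ref{lem:ext}. The conditional probability of $f$ then lies in $[p^-,p^+]$. Otherwise $f$ lies in neither $R$ nor $\Gamma^+$.
\end{proof}

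\subsection{Comparison of parameters}

\begin{proof}[Proof of Theorem \ref{thm:window}]
By Lemma \ref{lem:clauses}, whp $\varphi$ lies between formulas distributed as $F(N^-,p^-)$ and $F(N^+,p^+)$, where $N^\pm=(1\pm o(p^{1/3}))N$. We have
\[
2(r-1)N^\pm p^\pm=c+o(p^{1/3}),\qquad p^{1/3}=\Theta(N^{-1/3}).
\]
So Theorem \ref{thm:sat} and Lemma \ref{lem:equiv} describe $\Pr[\chi(\G)\le r+1]$ as claimed. Since $T\neq\emptyset$, Lemma \ref{lem:expand}(d) gives $\chi(\G)>r$.

Finally, suppose only that $\limsup c<2$. Split the defect edges of each part into two halves. By Theorem \ref{thm:sat}, the subformula on the first halves and the subformula on the second halves are both satisfiable whp. This gives a $2$-cover, so $\chi(\G)\le r+2$.
\end{proof}

\section{From $(r+2)$-colorability to $2r$-colorability}\label{sec:cascade}

Here we assume $1/3\le c\le102r^3$. Let $Y_k$ be the least number of defect edges missed by a union of $k$ independent sets.

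\begin{lemma}\label{lem:Ysmall}
Fix $\eps>0$ and $k\le r$. Whp, $\chi(\G)\le r+k$ implies $Y_k\le r\eps N$.
\end{lemma}

\begin{proof}
We may take $\eps$ small. Fix a part $V_i$, a set $Q\subset V_i$ of size $2r\tau$, and disjoint sets $S_1,\dots,S_j\subset V(T)\setminus V_i$ of size $\lceil\eps N\rceil$, where $1\le j\le2r$. Let $\cA$ consist of the stars with center in $V_i\setminus Q$ and one leaf in each $S_l$. The union of a matching and a star is $K_4$-free. Also $w(\cA)=\Theta(n)$, and $L_{\cA-A}(A)=O(\eps)$ for $A\in\cA$. By \eqref{eq:janson}, $R$ is $\cA$-free with probability $e^{-\Omega(n)}$. There are only $n^{O(\tau)}=e^{o(n)}$ choices of the sets. So whp, for all $S_1,\dots,S_j$, more than $2r\tau$ vertices of $V_i$ have a neighbor in every $S_l$.

Now take a proper $(r+k)$-coloring. Consider the colors that appear at least $\eps N$ times in $V(T)\setminus V_i$. More than $2r\tau$ vertices of $V_i$ avoid all of them. So we can choose a color that is heavy in $V_i$ and appears fewer than $\eps N$ times in $V(T)\setminus V_i$. The $r$ chosen colors are distinct. If a defect edge is missed by the other $k$ colors, then one of its ends has the color chosen for another part. There are at most $r\eps N$ such edges.
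\end{proof}

The converse costs one color. Its proof adapts \L uczak's argument for two-point concentration of the chromatic number \cite{Lu91}.

\begin{lemma}\label{lem:repair}
There is a constant $\eps_0>0$ such that whp, for every $k\ge2$, $Y_k\le\eps_0N$ implies $\chi(\G)\le r+k+1$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the multigraph obtained from $\G[V(T)]$ by contracting the edges of $T$. By \eqref{eq:upper}, the expected number of $j$-sets of $\Gamma$ spanning at least $5j/4$ edges is $(O(j/N))^{j/4}$. So if $\eps_0$ is small, then whp there is no such set with $1\le j\le7\eps_0N$.

Take $k$ independent sets that miss a set $S_0$ of at most $\eps_0N$ defect edges. We may assume $S_0\ne\emptyset$. Start with $S=S_0$. While two adjacent vertices of $\Gamma-S$ both have neighbors in $S$, add them to $S$. After $3|S_0|$ steps we would have $7|S_0|$ vertices spanning at least $9|S_0|$ edges, so the process stops earlier. Then the outer neighborhood $\partial S$ is independent in $\Gamma$, and $\Gamma[S]$ is $2$-degenerate.

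Keep the $k$ independent sets only on the defect edges outside $S\cup\partial S$. Next treat the defect edges in $S$, in an order in which each sends at most two edges to earlier ones. Each has $2k\ge4$ choices of an end and a set to put it in. At most two choices are forbidden, so all of $S$ can be covered. One end of each defect edge in $\partial S$ forms a further independent set, which completes a $(k+1)$-cover.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cascade}]
The cases $c_0<1$ and $1<c_0<2$ follow from the proof of Theorem \ref{thm:window}. The case $c_0>100r^3$ follows from Lemma \ref{lem:largec}, since $T$ is a matching. It remains to realize the value $r+k+1$ for $2\le k\le r-2$.

Define $Y_k'$ like $Y_k$, in the model with $\lfloor N\rfloor$ disjoint defect edges in each part and independent crossing edges of probability $p$. Let $y(m)=\Ex Y'_k/N$. Changing the crossing edges at one defect edge, or deleting that defect edge, changes $Y_k'$ by at most $1$. So Azuma's inequality and Lemma \ref{lem:clauses} give $Y_k=(y(m)+o(1))N$ whp. Replacing $m$ by $m+1$ changes $N$ and $p$ by factors $1+o(1)$, so the same bound gives $y(m+1)=y(m)+o(1)$.

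When $c\to1/2$ there is whp a $1$-cover, so $y(m)=o(1)$. When $c\to101r^3$ we have $\chi(\G)=2r>r+k+1$ whp, so $y(m)\ge\eps_0-o(1)$ by Lemma \ref{lem:repair}. Hence some $m$ in between has $y(m)=\eps_0/2+o(1)$. For this $m$, Lemmas \ref{lem:Ysmall} and \ref{lem:repair} give $\chi(\G)=r+k+1$ whp.
\end{proof}

\section{From $2r$-colorability to $(2r+1)$-colorability}\label{sec:2r}

\begin{proposition}\label{prop:bip}
If $d=\Theta(1)$, then whp $\chi(\G)\le2r$ if and only if $T$ is bipartite.
\end{proposition}

\begin{proof}
If $T$ is bipartite, use two colors on each part. For the converse, note that $T^-[V_i]$ whp has $\Omega(n)$ isolated edges. So we can fix a matching of size $\Omega(n)$ in each $T[V_i]$. For $v\notin V_i$, apply \eqref{eq:janson} to the disjoint sets $\{vx,vy\}$, where $xy$ runs over this matching. As in Lemma \ref{lem:expand}(b), whp every such $v$ forms a triangle with at least $np^2/\log^2n\ge2D^2$ of the matching edges.

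Take a proper $2r$-coloring. The matchings force two heavy colors in each part. So each part has exactly two, and each color is heavy in exactly one part. Let $S$ be the set of vertices whose color is not heavy in their own part. Then $|S|\le2r^2\tau$.

Suppose that $v\in S$ has a color that is heavy in $V_i$. A triangle needs three colors, so each matching edge of $V_i$ that forms a triangle with $v$ has an end in $S$. Thus every vertex of $S$ sends at least $2D^2$ crossing edges into $S$. By Lemma \ref{lem:expand}(c), $S$ is empty. So each part is properly $2$-colored.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2r}]
Lemma \ref{lem:largec} gives $\chi(\G)\ge2r$ whp. The numbers of $j$-cycles in $T^\pm[V_i]$ converge to independent Poisson variables with means $d_0^j/(2j)$ \cite{JLR}. Since $d_0<1$, long cycles are negligible by the first moment. So Theorem \ref{thm:structure} and Proposition \ref{prop:bip} give
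\[
\Pr[\chi(\G)=2r]\to\exp\Big(-r\sum_{j\ge3\text{ odd}}\frac{d_0^j}{2j}\Big)=\Big(\frac{1-d_0}{1+d_0}\Big)^{r/4}e^{rd_0/2}.
\]
Whp $T$ has at most $\log n$ cycles. Choose one vertex on each. By \eqref{eq:upper}, whp no crossing edge joins two chosen vertices. No defect edge does either, since whp each component of $T^+$ has at most one cycle. Giving the chosen vertices a new color shows that $\chi(\G)\le2r+1$.
\end{proof}

\begin{remark}
For $H=K_3$ the sum starts at $j=5$, and the last factor becomes $\exp(d_0+d_0^3/3)$. This exponent is printed with the opposite sign in \cite{MPW}, apparently by misprint.
\end{remark}

\section{Multipartite random $2$-SAT}\label{sec:sat}

We prove Theorem \ref{thm:sat}. Notation is local to this section. Let $\nu=2(r-1)N$ be the number of literals outside a group, and let $c=\nu\rho=1+\omega N^{-1/3}$.

A clause $x\vee y$ gives arcs $\bar x\to y$ and $\bar y\to x$. We write $x\leadsto y$ if there is a directed path from $x$ to $y$. The \emph{spine} is the set of $x$ with $x\leadsto\bar x$. We use two standard facts (see \cite{BBCKW}). A formula is unsatisfiable if and only if some strong component contains two complementary literals, and such a component is closed under negation. Adding $x\vee y$ to a satisfiable formula can make it unsatisfiable only if $x$ and $y$ are both in the spine.

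The first two steps below refine the bicycles and snakes of Chv\'atal and Reed \cite{CR}.

\subsection{Satisfiability below the window}
In an unsatisfiable formula, take a shortest path $\bar w_j\to w_1\to\dots\to w_j$ between complementary literals of such a component. The variables of $w_1,\dots,w_j$ are distinct. Continue along a path back to $\bar w_j$ until a variable first repeats, say $w_j\to\dots\to w_\ell\to v$. The $\ell+1$ clauses used are distinct: the first contains no $\bar w_i$, and only the last contains $\bar w_\ell$. So for $c<1$ the probability of unsatisfiability is at most
\begin{equation}\label{eq:sub}
\sum_{\ell}2rN\nu^{\ell-1}(2\ell)^2\rho^{\ell+1}=O\Big(\frac1{N(1-c)^3}\Big)=O(|\omega|^{-3}).
\end{equation}

\subsection{Unsatisfiability in and above the window}
If $\omega$ is bounded, let $L=\lfloor\eps N^{1/3}\rfloor$ for a small constant $\eps$. If $\omega\to\infty$, we may assume $\omega\le\log N$ by monotonicity, and we let $L=\lfloor N^{1/3}\omega^{-1/2}\rfloor$. Put
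\[
\alpha=L^3/N,\qquad\Sigma=\sum_{L<j\le2L}c^j .
\]
In both cases $c^i=O(c^j)$ for $0\le i\le j\le2L$.

A \emph{dumbbell} consists of literals $x,y$ on different variables, called its \emph{hubs}, and three paths $x\leadsto\bar x$, $\bar x\leadsto y$, $y\leadsto\bar y$. The paths have lengths in $(L,2L]$, and their interior literals use distinct further variables. A dumbbell is unsatisfiable. Let $X$ count the dumbbells in the formula.

We can build a path one literal at a time. Each interior literal has $\nu-O(L)$ choices, except the last, which has $\Omega(N)$ choices because $r\ge3$. As $L^2=o(N)$, this gives
\[
\Ex X=\Omega\big(N^2(\Sigma/N)^3\big)=\Omega(\Sigma^3/N).
\]

Fix a dumbbell $S$. Let $\Delta_S$ be the sum of $\rho^{|S'\setminus S|}$ over the dumbbells $S'$ that share a clause with $S$. Split each path of $S'$ into maximal \emph{runs} of shared clauses and of new clauses. View $S$ as a graph on its $O(L)$ variables. A shared run is a trail in this graph, so it has $O(1)$ choices given its two ends. Call a hub of $S'$ \emph{touched} if one of its three clauses is shared. Suppose that $t$ hubs are touched and that $u$ paths are entirely shared.

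An untouched hub has $O(N)$ choices. Consider a touched hub at which $i$ of the three path ends belong to entirely shared paths. The hub and the shared runs at its other ends have $O(L^{3-i})$ choices. Indeed, if all three of its clauses are shared, then its variable is that of a hub of $S$. Otherwise it has $O(L)$ positions and starts at most $2-i$ such runs. The entirely shared paths then have $O(1)$ choices. So far we have made $O(N^{2-t}L^{3t-2u})$ choices.

Now take a path of length $j$ with $g\ge1$ new runs. Its $g-1$ interior shared runs have $O(L^2)$ choices each. The lengths of its new runs then have at most $(2L)^{g-1}$ choices. A new run of length $i$ with given ends contributes at most $\nu^{i-1}\rho^i=c^i/\nu$. Summing over $j$, the path contributes $O(\Sigma/N)\cdot(O(\alpha))^{g-1}$. Since $\alpha$ is small, the sum over $g$ converges.

The total for given $t$ and $u$ is therefore
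\[
O\big(N^{2-t}L^{3t-2u}(\Sigma/N)^{3-u}\big)=O(\Ex X)\cdot\alpha^{t-u}(L/\Sigma)^u .
\]
If $t=0$, then some path has $g\ge2$, which gives a further factor $O(\alpha)$. We always have $u\le t$, unless $(t,u)=(2,3)$. Since $\Ex X^2\le\Ex X\,(\Ex X+\max_S\Delta_S)$, we obtain
\[
\Pr[X>0]\ge\frac{(\Ex X)^2}{\Ex X^2}\ge\frac1{1+O(\alpha+L/\Sigma+N/\Sigma^3)} .
\]
For bounded $\omega$ we have $\Sigma=\Theta(L)$, so this is $\Omega(1)$. For $\omega\to\infty$ we have $\alpha\le\omega^{-3/2}$ and $\Sigma\ge Le^{\sqrt\omega/2}$, so it is $1-o(1)$.

\subsection{Satisfiability in the window}
Let $\omega$ be bounded, and now put $L=\lceil N^{1/3}\rceil$. We first show that a literal $x$ is in the spine with probability $O(N^{-1/3})$.

Suppose that two complementary literals lie within distance $L$ of $x$. Then there is a path $x\leadsto\bar x$ of length at most $2L$. Cut a shortest one at its first repeated variable. This shows that the event has probability at most $\sum_{\ell\le2L}\ell\nu^{\ell-1}\rho^\ell=O(L^2/N)$.

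If $x$ is in the spine and this event fails, then breadth-first search from $x$ reaches depth $L$ without meeting two complementary literals. Until it meets such a pair, the search is dominated by a branching process with offspring $\operatorname{Bin}(\nu,\rho)$. The mean is $1+O(1/L)$ and the variance is $1+o(1)$, so this process survives $L$ generations with probability $O(1/L)$. Hence, for some constant $C$, the spine has size at most $CN^{2/3}$ with probability at least $3/4$.

We finish with the reduced formula process of \cite{BBCKW}. Let each clause arrive at the times of a Poisson process of rate $1$. Let $\Phi_s$ be the formula at time $s$ if we reject every arrival that would make it unsatisfiable. Define $s_1$ by $1-e^{-s_1}=\rho$. By \eqref{eq:sub}, there is $s_0=s_1-O(N^{-4/3})$ such that nothing is rejected before $s_0$ with probability at least $3/4$. So with probability at least $1/2$, this holds and the spine of $\Phi_{s_1}$ has size at most $CN^{2/3}$.

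Given the process $(\Phi_s)$, the rejections form a Poisson process. On the event just described, its rate is at most $C^2N^{4/3}$ up to time $s_1$. So with probability $\Omega(1)$ nothing is rejected by time $s_1$, and then $F(N,\rho)$ is satisfiable. This completes the proof of Theorem \ref{thm:sat}. \qed

\appendix

\section{Proof of Proposition \ref{prop:degree}}\label{app}

We follow the scheme of \cite{BMSW}, which is also used in \cite{ESW,JPP}. It passes to a maximal subgraph of bounded degree, and it divides the neighborhoods of high-degree vertices into regular and irregular ones. The difference here is that Lemma \ref{lem:count} lets us compare every count with $Z_\Pi(T')$ instead of $\binom Mm$.

Fix a small constant $\xi>0$ and then a large constant $C$. Put $s=\lceil\xi^2np\rceil$ and $D_1=\lfloor\xi np/\mu\rfloor$. By \eqref{eq:D}, $D_1>D$. Let $h$ be an end of a critical edge of $H$, let $z$ be its degree, and let $\phi$ be a proper $r$-coloring of $H-h$.

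\subsection*{Decomposition}
Let $G$ be a graph as in the statement, with defect graph $T$. Let $X$ be the set of vertices of $T$-degree at least $4zs$. Then $|X|=o(n)$. As $\Pi$ is a maximum cut, each $x\in X$ has at least $4zs$ neighbors in every part.

By considering a uniformly random subset, we find $X'\subset X$ with $|X'|\ge|X|/2$ such that each $x\in X'$ has at least $zs$ neighbors outside $X'$ in every part. For each $x\in X'$ choose disjoint $s$-sets
\[
W_u(x)\subset (N_G(x)\cap V_{\phi(u)})\setminus X',\qquad u\in N_H(h).
\]
The $zs|X'|$ edges from the vertices $x$ to their sets $W_u(x)$ are the \emph{star edges}.

Let $T_1$ consist of the edges of $T$ that miss $X$. Let $U$ be a maximal subgraph of $T_1$ of maximum degree at most $D_1$. Let $Y$ be the set of vertices of $U$-degree greater than $D$, and let $U'$ consist of the edges of $U$ that meet $Y$. We assign to $G$ the tame graph $T'=U\setminus U'$. Note the following.
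\begin{itemize}
\item We have $|U'|\ge|Y|D/2$.
\item Each edge of $T_1\setminus U$ meets a vertex of $U'$-degree $D_1$.
\item Since $T$ is not tame, $X\cup Y\ne\emptyset$.
\end{itemize}

Fix all these data, and let $G_0$ consist of $T$ and the star edges. Then $G\setminus G_0$ is an $\cR(T')$-free subset of $E$ of size $k=m-|G_0|=(1-o(1))m$. By Lemma \ref{lem:count}(a),
\begin{equation}\label{eq:A0}
i_k(\cR(T'))\le(2p)^{|G_0\setminus T'|}Z_\Pi(T').
\end{equation}
We now exhibit two further families that $G\setminus G_0$ must avoid.

\subsection*{Constraints from $U'$}
Let $\cA$ consist of the members of $\cS(U')$ that obey Lemma \ref{lem:load}(a) for $U$ with $\Delta=D_1$. In the sparse case we also require that they obey Lemma \ref{lem:load}(b) for $T'$. Then $w(\cA)=(1-o(1))\mu|U'|=O(\xi m)$. Each $A\in\cA$ has load $O(\xi)$ from the rest of $\cR(T')\cup\cA$. By Lemma \ref{lem:count}(c),
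\begin{equation}\label{eq:A1}
i_k(\cR(T')\cup\cA)\le e^{-(1-O(\xi))\mu|U'|}\,i_k(\cR(T')).
\end{equation}

\subsection*{Constraints from the stars}
We go through the vertices $x\in X'$ in increasing order and define families $\cA_x$ of weight at most $Cnp+1$. Let $\cB$ be the union of $\cR(T')$ and the families defined before $x$. Then $w(\cB)=o(m)$.

A \emph{placement} is an injection $g:V(H-h)\to[n]$ with $g(u)\in V_{\phi(u)}$ for all $u$. Write $A_g\subset E$ for the image of the edges of $H-h$. Let $g$ be a uniform placement and let $B\in\cB$. A given nonempty edge set $F\subset H-h$ is mapped into $B$ with probability $O(n^{-v_F})$, and $n^{v_F}p^{e_F}\ge n^2p$ by \eqref{eq:psi}. Hence
\[
\Ex L_\cB(A_g)=O\big(w(\cB)/(n^2p)\big)=o(1).
\]
Call $g$ \emph{light} if $L_\cB(A_g)\le\xi$. Call a tuple in $\prod_{u\in N_H(h)}V_{\phi(u)}$ \emph{good} if its entries are distinct and at least half of the placements extending it are light. By Markov's inequality, all but an $o(1)$ fraction of tuples are good.

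Call $x$ \emph{regular} if at least half of the tuples in $\prod_uW_u(x)$ are good. By Lemma \ref{lem:tuples}, at most $e^{-Cnp}\binom ns^z$ choices of the sets $W_u(x)$ make $x$ irregular. For irregular $x$ we put $\cA_x=\emptyset$.

If $x$ is regular, then there are $\Omega(s^zn^{v_H-1-z})$ light placements that avoid $x$ and have $g(u)\in W_u(x)$ for all $u\in N_H(h)$. For each of them $A_g\not\subset G$, since otherwise $x$ would complete a copy of $H$. Each set $A_g$ arises from $O(1)$ placements, so the distinct ones have total weight $\Omega(\xi^{2z}\mu np)\gg np$. Let $\cA_x$ be a subfamily of these with weight between $Cnp$ and $Cnp+1$.

We bound the load that $\cA_x$ puts on one of its own members $A$. Classify the other members $A_g$ meeting $A$ by the edge set $F\subsetneq H-h$ that $g$ maps into $A$. Let $F^+$ consist of $F$, the vertex $h$, and the edges of $H$ from $h$ to $V(F)$. Each vertex of $H-h$ outside $F$ has at most $n$ images, and at most $s\le np$ if it is adjacent to $h$. So this class contributes $O(\Psi(H)/\Psi(F^+))=o(1)$.

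Thus Lemma \ref{lem:count}(c) applies to each $\cA_x$ in turn, with $\ell\le\xi+o(1)$. If $b$ vertices are regular, then
\begin{equation}\label{eq:A2}
i_k\Big(\cR(T')\cup\bigcup_{x\in X'}\cA_x\Big)\le e^{-Cnpb/2}\,i_k(\cR(T')).
\end{equation}

\subsection*{Summation}
Both \eqref{eq:A1} and \eqref{eq:A2} bound the number of graphs $G$ with the given data. We take their geometric mean with weights $1-\xi$ and $\xi$, and use \eqref{eq:A0}. The number of such graphs is at most
\[
Z_\Pi(T')\,(2p)^{|G_0\setminus T'|}\,e^{-(1-O(\xi))\mu|U'|}\,e^{-\xi Cnpb/2}.
\]
We fix $T'$ and sum the last three factors over the remaining data, in two groups.

The first group consists of $X$, $X'$, the sets $W_u(x)$, and the other defect edges that meet $X$. If $|X|=j$, then there are at most $(2n)^j$ choices of $X$ and $X'$. The other defect edges contribute at most $(1+2p)^{nj}\le e^{2npj}$. Since $\binom ns(2p)^s\le e^{2np}$, each $x\in X'$ contributes at most $2e^{2znp-\xi Cnp/2}$, whatever was chosen for earlier vertices. For large $C$, this group sums to at most
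\[
1+\sum_{j\ge1}(2ne^{2np})^j\big(2e^{2znp-\xi Cnp/2}\big)^{j/2}=1+o(1).
\]

The second group consists of $Y$, $U'$, and $T_1\setminus U$. Given $U'$, the edges of $T_1\setminus U$ are covered by at most $2|U'|/D_1$ known vertices, each of degree less than $4zs$. They contribute at most
\[
\Big(\sum_{i\le4zs}\binom ni(2p)^i\Big)^{2|U'|/D_1}\le\Big(\frac{2enp}{4zs}\Big)^{8zs|U'|/D_1}=e^{O(\xi\log(1/\xi))\mu|U'|}.
\]
So each edge of $U'$ carries a total factor of at most $\tilde q=2qe^{O(\xi\log(1/\xi))\mu}$. By \eqref{eq:D}, we have $n\tilde q=o(D)$ if $\xi$ is small. This group therefore sums to at most
\[
1+\sum_{y\ge1}n^y\sum_{i\ge yD/2}\Big(\frac{eyn\tilde q}{i}\Big)^i=1+o(1).
\]

The product of the two leading terms corresponds to $X=Y=\emptyset$, which is excluded. Hence $T'$ is assigned to $o(Z_\Pi(T'))$ graphs. \qed

\end{document}
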